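# The domain of existence of scalarized black holes with Gauss-Bonnet and Ricci couplings

Claude

*Autonomous unpublished manuscript*

## Abstract

Black holes can develop scalar hair below a threshold mass if a scalar field couples quadratically to the Gauss-Bonnet invariant, with strength α. A Ricci coupling β leaves the threshold unchanged but reshapes the family of scalarized solutions. This family has so far been studied numerically, or perturbatively near the threshold. Here we treat the fully nonlinear equations analytically. We prove that a nodeless scalarized black hole exists for every horizon radius between $\sqrt{8\alpha/\beta}$ and the threshold, and that the lower limit is asymptotically sharp at large β. The minimum mass is then of order $\sqrt{\alpha/\beta}$. Throughout this range of radii, the scalar charge obeys $Q<48\alpha/(\beta r_{\rm h})$.

## Conventions

We use the signature $(-,+,+,+)$ and set $G=c=1$. The Gauss-Bonnet invariant is $\mathscr G$, the areal radius of the horizon is $r_{\rm h}$, and the ADM mass is $M$. The scalar charge $Q$ is defined by $\phi=Q/r+O(r^{-2})$.

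# I. Introduction

## I.1 Scalarization and the Ricci coupling

Gravitational-wave observations can reveal fields that remain hidden in weak gravity. Spontaneous scalarization is one way in which this can happen: a solution of general relativity becomes tachyonically unstable, and nonlinearities may stabilize it with a nontrivial scalar profile. The effect was found for neutron stars [1] and later for black holes [2].

Ventagli's thesis [3] presents the minimal Horndeski action that governs the onset of the instability (see also [4]). Its nonlinear analysis concerns the model

$$
\frac1{16\pi}\int d^4x\sqrt{-g}\left[R-\frac12(\partial\phi)^2-\left(\frac\beta2R-\alpha\mathscr G\right)\frac{\phi^2}{2}\right],\qquad \alpha>0. \tag{1}
$$

Positive β is favoured because it makes general relativity a cosmological attractor [5]. Schwarzschild black holes are unstable below $M_{\rm th}\approx1.174\sqrt\alpha$, or equivalently below $r_{\rm th}=2M_{\rm th}$. By numerical integration at selected couplings, Refs. [3, 6] found that β controls both the domain of existence of the scalarized black holes and their charge.

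Later numerical work addressed radial stability [7], angular instabilities [8], and the limits that hyperbolicity places on mass and charge [9]. The closest analytical work is by Parida [10]. That paper gives the horizon regularity condition for general couplings, and shows by a weakly nonlinear expansion that the bifurcation changes direction at $\beta\approx1.1156$.

These analytical results are local, either in radius or in amplitude, and do not determine how far the solutions extend. A regular horizon need not have a regular exterior. Moreover, the horizon condition allows any $r_{\rm h}$ if the scalar is small enough there.

## I.2 Results

We consider static, spherically symmetric, asymptotically flat black holes with a smooth nonextremal horizon and $\phi\to0$ at infinity. We call such a solution *regular* if:

- $1-\beta\phi^2/4>0$;
- the areal radius has positive outward derivative outside the horizon;
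- the field equations can be solved for the second derivatives on and outside the horizon, that is, $\Delta\neq0$ in Eq. (7).

We call it *nodeless* if $\phi>0$. For $\beta\ge1/2$ we prove the following.

**A. Existence.** There is a regular nodeless black hole, with monotonic scalar profile, for every horizon radius such that
$$8\alpha/\beta<r_{\rm h}^2<r_{\rm th}^2 .$$
This range is nonempty for $\beta>8\alpha/r_{\rm th}^2\approx1.451$. There is also such a black hole for every mass with $4\sqrt{\alpha/\beta}<M<M_{\rm th}$.

**B. Minimum size.** Every regular nodeless black hole satisfies
$$r_{\rm h}^2>\frac{8\alpha}{\beta}\left(1-\frac{1+\sqrt{1+2\beta/3}}{\beta}\right).$$
If $\beta\ge7$, it also satisfies $M>\frac29\sqrt{\alpha/\beta}$.

**C. Mass and charge.** Every regular nodeless black hole with $r_{\rm h}^2>8\alpha/\beta$ satisfies
$$\frac{r_{\rm h}}9\le M\le\sqrt{r_{\rm h}^2+\frac{8\alpha}{\beta}},\qquad 0<Q<\frac{48\,\alpha}{\beta\,r_{\rm h}} .$$

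We use a shooting argument, in the spirit of the existence proofs for Einstein-Yang-Mills black holes [11]. The new ingredient is a set of inequalities that the full equations preserve. Section II sets up the equations, and Section III controls their solutions outside the horizon. Section IV derives A, B and C, and Section V contains our conclusions.

# II. Static, spherically symmetric black holes

## II.1 Field equations

We choose the unit of length so that $8\alpha/\beta=1$, and write
$$ds^2=-a(\rho)^2dt^2+d\rho^2+r(\rho)^2d\Omega^2 .$$
The horizon is at $\rho=0$, and a dot denotes $d/d\rho$. We define

$$
\begin{gathered}
F=1-\frac{\beta\phi^2}4,\qquad \mu=\frac{2F}{\beta^2\phi^2},\qquad K=\frac{r^2\dot\phi^2}{4F},\\
v=\dot r,\qquad H=\frac{\dot a}a,\qquad P=\frac{\dot F}F,\qquad A=\frac{\ddot a}a,\qquad E=\frac{\ddot F}F,\\
m=1-v^2,\qquad D=r^2-m,\qquad S=H+P,\qquad U=r+vP,\qquad V=r+vH .
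\end{gathered}
$$

Note that $\dot\phi/\phi=-\beta\mu P$ and $\alpha\phi^2/2=(1-F)/4$. Using $ar^2\mathscr G=-8(m\dot a)^{\textstyle\cdot}$, the action reduces, up to a total derivative, to

$$
L=2aF\left[1+v^2+2rvS+HPD-K\right]. \tag{2}
$$

Varying $a$, $\phi$ and $r$ gives, respectively,

$$2U\ddot r+DE=m-2rvP-K, \tag{3}$$
$$2V\ddot r+DA-\mu r^2E=m-2rvH+\mu\left(r^2HP+2rvP+2\beta K\right), \tag{4}$$
$$(1+HP)\ddot r+UA+VE=-vS-rHP-K/r. \tag{5}$$

The terms proportional to μ in Eq. (4) come from
$$-\frac{(ar^2\dot\phi)^{\textstyle\cdot}}{a\beta\phi}=\mu\left(r^2E+r^2HP+2rvP+2\beta K\right).$$
The radial Einstein equation says that the conserved energy of (2) vanishes:

$$m+K=2rvS+HP(D+2v^2). \tag{6}$$

Equations (3)–(5) are linear in $(\ddot r,A,E)$. Their determinant is

$$
\begin{aligned}
\Delta&=2\mu r^2U^2+D\left[4UV-D(1+HP)\right]\\
&=2\mu r^2U^2+D\left[3\left(r^2+2rvS+2v^2HP\right)-K\right],
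\end{aligned} \tag{7}
$$

where the second line uses (6). Since $\Delta>0$ near infinity, a regular black hole has $\Delta>0$ everywhere.

The divergence of μ at $\phi=0$ is harmless. Let $\phi_{\rm h}=\phi(0)$, take $r$, $a$ and $\phi/\phi_{\rm h}$ as unknowns, and multiply (4) by $\phi/\phi_{\rm h}$. The system is then analytic at $\phi=0$, with determinant proportional to $\Delta/\mu$. It is also analytic at $\phi_{\rm h}=0$, where it describes a linear scalar field on a Schwarzschild background.

## II.2 Near-horizon expansion

At a smooth horizon we have
$$v=\rho b,\qquad P=\rho p,\qquad H=\rho^{-1}+\rho c,$$
with $b,p,c$ even in ρ. We write $\kappa=\dot a(0)>0$. At $\rho=0$, where $D=r_{\rm h}^2-1$, Eq. (5) fixes $c$, and Eqs. (3) and (4) become

$$
2rb+Dp=1,\qquad 3(2b^2+2rb-1)=2\mu r^2p. \tag{8}
$$

These are the regularity conditions of Refs. [3, 6, 10] in our variables. On the horizon they imply

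$$
\Delta=2\mu r^4+3D(r^2+2rb),\qquad p\,\Delta=6rb(1-rb). \tag{9}
$$

A regular nodeless black hole has $b\ge0$ and $\Delta>0$. If $b=0$ or $rb\ge1$, the second relations in (8) and (9) give incompatible signs for $p$. Hence $0<rb<1$ and $p>0$.

Conversely, take $r_{\rm h}>1$ and $0<\phi_{\rm h}<2/\sqrt\beta$. The function
$$3D(2b^2+2rb-1)-2\mu r^2(1-2rb)$$
increases from a negative to a positive value on $0\le b\le1/(2r)$. Thus (8) has a unique root in this interval, and it has $p>0$ and $\Delta>0$.

To construct a local solution from this root, we write (3)–(5) as $\rho\dot z=X(\rho^2,z)$, with $z=(r,\phi/\phi_{\rm h},b,\mu p,c)$. The function $X$ is analytic and vanishes at the horizon data. The Briot–Bouquet theorem gives a unique analytic solution with these data, depending analytically on parameters, provided $\partial_zX$ has no positive integer eigenvalue there.

The first two components of $z$ give the eigenvalue $0$, and $c$ gives $-3$. For the other two, take $\delta b,\delta p\propto\rho^n$ and eliminate $A$ with (5). This gives
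$$
(n+1)(2r\,\delta b+D\,\delta p)=0,
$$
$$
(n+2)\left\{[2rV-D(1+p)]\,\delta b-(DV+\mu r^3)\,\delta p\right\}=0 .
$$
The determinant is $-(n+1)(n+2)\Delta$, so the remaining eigenvalues are $-1$ and $-2$, and the theorem applies. It also applies at $\phi_{\rm h}=0$, where $b=1/(2r)$ and $\mu p=3/(4r^4)$. The constraint (6) holds because the conserved energy vanishes with $a$ at $\rho=0$.

## II.3 Exact identities

The momenta conjugate to $a$ and $r$ suggest the variables
$$
u=v+\frac{PD}{2r},\qquad w=v+rS+vHP,\qquad j=w-u .
$$
Equations (3), (5) and (6) give

$$(aFru)^{\textstyle\cdot}=aF(1-v^2HP), \tag{10}$$
$$(aFw)^{\textstyle\cdot}=aF(vS+rHP-K/r), \tag{11}$$
$$(aFrj)^{\textstyle\cdot}=aF\,mHP . \tag{12}$$

The constraint can be written as

$$
Y\equiv2uw-u^2-1=K+P^2D\left(1+\frac{vH}r-\frac{D}{4r^2}\right). \tag{13}
$$

Let $\Upsilon=(aFr)^2Y$. Since $Y=u^2+2uj-1$, Eqs. (10) and (12) yield

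$$
\dot\Upsilon=2(aF)^2\,rHP\,\left[v(1-vw)+um\right]. \tag{14}
$$

Finally, subtracting (3) from (4) gives

$$
\dot y=\frac{ar^2\dot\phi^2}{\beta\phi^2},\qquad y\equiv aF\left[\mu r^2P-(H-P)D\right]. \tag{15}
$$

For an asymptotically flat solution with $a\to1$ and $\phi\to0$, we have $u\to1$, $rj\to M$ and $\Upsilon\to Q^2/4$.

# III. The exterior region

## III.1 An invariant region

Consider a solution that leaves a horizon with $b,p,\Delta>0$. We claim that, as long as $\phi$, $F$, $v$ and $\Delta$ stay positive,

$$
H>0,\qquad P>0,\qquad uw<1,\qquad v<1. \tag{16}
$$

The last inequality follows from the others, since $v\ge1$ would give $D>0$ and $uw\ge v^2$. The first three hold near the horizon, where $uw\to1/2$.

Suppose that one of them first fails at some $\rho_0>0$. At that point $H,P\ge0$, $uw\le1$ and $m\ge0$. The quantities $H$ and $P$ cannot both vanish. If they did, Eq. (6) would give $v=1$, and by uniqueness the whole solution would be flat. Three cases remain.

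*Case $P=0$.* Here $m=2rvH>0$. Solving (3)–(5) as in Appendix A gives
$$\Delta\dot P=3m^2>0 .$$
Thus $P$ cannot reach zero from above.

*Case $H=0$.* Here $K>0$. With $n=rvP$, the same calculation gives
$$
\Delta\dot H=r^2K+m(4K+3m)+2\mu\left\{n(n+m)+K\left[\beta(r^2+m)+(2\beta-1)n\right]\right\}.
$$
This is positive for $\beta\ge1/2$, so $H$ cannot reach zero from above.

*Case $uw=1$.* Equations (10) and (11) give
$$
(uw)^{\textstyle\cdot}=\frac wr(1-v^2HP)+u\left(vS+rHP-\frac Kr\right)-uw\left(2S+\frac vr\right).
$$
At $uw=1$ this becomes
$$
(uw)^{\textstyle\cdot}=\frac{vHP}{r}(1-vw)-u\left[r(H^2+HP+P^2)+vHPS+\frac Kr\right].
$$
If $vw\ge1$, the right-hand side is negative. Otherwise $u>v$, so $D>0$, and
$$0<1-vw\le m\le\min(1,r^2),\qquad v^2(1+HP)\le1 .$$
Multiplying the first term by $1=u(v+rS+vHP)$ then bounds it by $u(vHPS+rHP)$. Hence
$$(uw)^{\textstyle\cdot}\le-ur(H^2+P^2)<0,$$
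and $uw$ cannot reach $1$ from below. This proves (16).

## III.2 Monotonic quantities

We now assume (16) on an interval where $D\ge0$. There $v\le u<1$, $D\le r^2$ and $m\le r^2$. Equation (13) gives

$$
K+\tfrac34P^2D\le Y<1 . \tag{17}
$$

From the definition of $j$,

$$
j\ge rH+\frac{r^2+m}{2r}P,\qquad\text{hence}\qquad j^2\ge2(r^2+m)HP . \tag{18}
$$

We introduce $\tau=u/j$, which equals $r/M-2$ for the Schwarzschild solution. By (10) and (12),
$$
\dot\tau=\frac{\theta}{rj},\qquad \theta=1-HP(v^2+\tau m).
$$
Since $vj\le uj<1-u^2\le m$, Eq. (18) implies
$$
1\ge\theta\ge1-\frac{m^2}{r^2+m}\ge\max\left(\frac12,\frac{r^2}{r^2+1}\right).
$$
The inequalities $uw<1$, $Y\ge0$ and $uj<1$ read, respectively,
$$
\frac1j>(1+\tau)u,\qquad \frac1j\le(2+\tau)u,\qquad \frac1j>\sqrt\tau .
$$
We combine these bounds with $v\le u\le v+rP/2$ and with $P\le2u/(r\tau)$, which follows from (18). The result is

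$$\dot\tau\ge\frac{\sqrt\tau}{2r}, \tag{19}$$
$$\frac{1+\tau}{\sqrt{r^2+1}}\quad\text{is nondecreasing}, \tag{20}$$
$$\frac{2+\tau}{r\sqrt F}\quad\text{is nonincreasing}, \tag{21}$$
$$F\left(1+\frac1\tau\right)^4\quad\text{is nonincreasing}. \tag{22}$$

For the last statement we used $\dot\tau\ge(1+\tau)u/(2r)$, which gives $P\le4\dot\tau/[\tau(1+\tau)]$.

## III.3 Absence of singularities

Take horizon data with $r_{\rm h}>1$ and $0<\phi_{\rm h}<2/\sqrt\beta$. Let $I$ be the maximal interval outside the horizon on which $\phi$, $F$, $v$ and $\Delta$ are positive. On $I$ we have $D>0$ and $F\ge F_{\rm h}$, and τ increases from zero.

By (17), $K<1$, so Eq. (7) gives $\Delta/\mu\ge2r^4$. Away from the horizon, $v$, $\dot\phi$, $H$ and $P$ are bounded by (16)–(18), because $j<1/\tau$. If $I$ has a finite endpoint, the solution therefore extends smoothly through it.

At such an endpoint, $v=0$ with $\phi>0$ is impossible, since Appendix A would give
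$$
\Delta\ddot r=3rD+\frac{D^2K}{r}+2\mu r\,(r^2+\beta KD)>0 .
$$
Hence $I$ can end only at a zero of φ. This zero is simple, since $\phi=\dot\phi=0$ would force $\phi\equiv0$.

We also need a bound on the growth of $F$. While $\tau\le1$, Eq. (20) gives $r\le3r_{\rm h}$, so (19) gives $\rho\le12r_{\rm h}$. In this stage we bound $P$ by (17), and afterwards we use (22). Thus, throughout $I$,

$$
F\le16\,F_{\rm h}\exp\left(\frac{14\,r_{\rm h}}{\sqrt{r_{\rm h}^2-1}}\right). \tag{23}
$$

## III.4 Asymptotic behaviour

If $I$ is unbounded, then $r\to\infty$. Otherwise τ would be bounded by (21) and unbounded by (19).

The following estimates hold on $I$ at large $r$. Their constants are independent of $\phi_{\rm h}$ and locally uniform in $r_{\rm h}$.

1. Equation (20) gives $j=O(r^{-1})$, so $H,P=O(r^{-2})$ by (18).
2. Since $u^2\ge1-2uj$, both $u$ and $v$ are $1-O(r^{-1})$. Thus $H$ and $P$ are integrable in ρ.
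3. Equation (14) gives $\dot\Upsilon=(aF)^2O(r^{-4})$. Hence $Y=O(r^{-2})$ and $\dot\phi=O(r^{-2})$.

Consequently, beyond a large radius $r_0$, the scalar can decrease on $I$ by at most $C/r_0$. If $I$ is unbounded, φ tends to a limit $\phi_\infty\ge0$, and we can normalize $a\to1$.

Suppose that $\phi_\infty=0$. Then $\phi=O(r^{-1})$ and $P=O(r^{-3})$. By (12) and (14), the increasing quantities $aFrj$ and $\Upsilon$ have finite positive limits, which we call $M$ and $Q^2/4$. The definition of $j$ and Eqs. (6) and (13) then give
$$
a^2=1-\frac{2M}r+O(r^{-2}),\qquad v^2=1-\frac{2M}r+O(r^{-2}),\qquad \phi=\frac Qr+O(r^{-2}).
$$
The solution is therefore a regular nodeless black hole.

Finally, $|M-rj|\le C/r$ with the same uniformity. Hence $M$ is continuous on the set of horizon data that yield such black holes or Schwarzschild ones.

# IV. Properties of the solutions

## IV.1 Mass and scalar charge

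Consider a regular nodeless black hole with $r_{\rm h}\ge1$. Then $D\ge0$ everywhere, $\tau(0)=0$, and $\tau/r\to1/M$ at infinity. Equation (20) gives
$$M\le\sqrt{r_{\rm h}^2+1}.$$
At the point where $\tau=2$, Eq. (22) gives $\sqrt F\ge4/9$. Applying (21) from that point outwards, we find

$$
M\ge r_{\rm h}/9 . \tag{24}
$$

For the charge, we insert $1-vw\le m$ and $\sqrt\Upsilon\ge aFrP\sqrt{3D}/2$ into (14):
$$
\big(\sqrt\Upsilon\big)^{\textstyle\cdot}\le\frac{2}{\sqrt3}\,\dot a\,Fm\,\frac{v+u}{\sqrt D}.
$$
Now $D-r^2v^2=(r^2-1)m\ge0$, and $P^2D<4/3$ by (17). Therefore
$$\frac{v+u}{\sqrt D}\le\frac{2+1/\sqrt3}{r}.$$
Since $Fm\le1$ and $a$ increases from $0$ to $1$, integration gives
$$
0<Q\le\left(\frac8{\sqrt3}+\frac43\right)\frac1{r_{\rm h}}<\frac6{r_{\rm h}} .
$$
Restoring the unit of length proves C.

## IV.2 Existence region

Assume $r_{\rm th}>1$, and consider horizon data in the rectangle
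$$r_1\le r_{\rm h}\le9M_{\rm th},\qquad 0\le\phi_{\rm h}\le\bar\phi,$$
with any $r_1\in(1,r_{\rm th})$. By (23), we can choose $\bar\phi$ so close to $2/\sqrt\beta$ that every solution from the top edge has $F\le1/2$ throughout $I$. We divide the rectangle into three sets.

1. The set $\mathcal A$ contains the data for which $\phi/\phi_{\rm h}$ reaches zero at finite ρ. It is open, because the zero is simple. On the bottom edge, $\psi=\phi/\phi_{\rm h}$ solves
$$\frac{d}{dr}\left[r(r-r_{\rm h})\frac{d\psi}{dr}\right]+\frac{12\alpha r_{\rm h}^2}{r^4}\psi=0 .$$
At $r_{\rm h}=r_{\rm th}$ the solution is the nodeless decaying mode. By Sturm comparison, $\mathcal A$ contains exactly those points of the bottom edge with $r_{\rm h}<r_{\rm th}$.
2. The set $\mathcal B$ contains the data for which φ stays positive and $\phi_\infty>0$. It is open, by continuous dependence and the uniform estimate of Section III.4. It contains the top edge and no point of the bottom edge.
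3. The remainder $\mathcal Z$ is compact. By Sections III.3 and III.4, it consists of regular nodeless black holes, together with Schwarzschild black holes of mass $M\ge M_{\rm th}$.

The sets $\mathcal A$ and $\mathcal B$ are open and disjoint, so every path from the top edge to the bottom edge meets $\mathcal Z$. A vertical path at $r_{\rm h}<r_{\rm th}$ must meet it at some $\phi_{\rm h}>0$. The corresponding scalar profile is decreasing, because $P>0$. Since $r_1$ is arbitrary, this proves the first part of A.

For the second part we use the planar crossing lemma: a compact subset of a rectangle that meets every path from top to bottom contains a connected set meeting both vertical sides. On this connected set $M$ is continuous. It is at most $\sqrt{r_1^2+1}$ on the left side and at least $M_{\rm th}$ on the right side, by Section IV.1.

Every intermediate mass is therefore attained, and masses below $M_{\rm th}$ must belong to scalarized solutions. Letting $r_1\to1$ covers $\sqrt2<M<M_{\rm th}$. In the original units this is $4\sqrt{\alpha/\beta}<M<M_{\rm th}$, which completes the proof of A.

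## IV.3 The smallest nodeless black holes

Consider now a regular nodeless black hole with $\delta\equiv1-r_{\rm h}^2>0$. The inequalities (16) hold throughout its exterior. We obtain two opposing bounds on $\mu_{\rm h}$.

The first comes from the horizon. There $2rb=1+\delta p>1$, so $\Delta>0$ in (9) requires $2\mu r^4>3\delta(r^2+1)$. Hence

$$
\mu_{\rm h}>3\delta . \tag{25}
$$

The second comes from the absence of nodes. By (15), $y$ increases from $y(0)=\kappa F_{\rm h}\delta>0$. Let $\rho_*$ be the last zero of $D$, so that $r_*^2=m_*\le1$. Define
$$\Theta=F\left(1+\frac1\mu\right)=1+\frac{\beta(2\beta-1)}4\phi^2,$$
which is nonincreasing outwards. For $\rho\ge\rho_*$ we have $H>0$ and $0\le D\le r^2$, so

$$
y\le aFr^2P(\mu+1)=-\frac{ar^2\dot\phi\,\Theta}{\beta\phi}. \tag{26}
$$

Together with (15), this gives $\dot y/y\ge-\dot\phi/(\phi\Theta)$. Equivalently, $y\phi/\sqrt\Theta$ is nondecreasing. Using (26) once more,
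$$
-\dot\phi\sqrt\Theta\ge\frac{\beta\,y(0)\,\phi_*}{\sqrt{\Theta_*}}\,\frac1{ar^2}.
$$
The integral of the left-hand side from $\rho_*$ to infinity is at most $\phi_*\sqrt{\Theta_*}$. Since $\Theta_*\le\Theta_{\rm h}$, we obtain

$$
\beta\,\delta\,\kappa\int_{\rho_*}^\infty\frac{d\rho}{ar^2}\le1+\frac1{\mu_{\rm h}} . \tag{27}
$$

To bound the integral, note that (11) implies $(aFw)^{\textstyle\cdot}\le aFw\,(P+v/r)$. Thus $aw/r$ never exceeds its horizon value κ, and so $av\le\kappa r$. It follows that
$$
\kappa\int_{\rho_*}^\infty\frac{d\rho}{ar^2}\ge\int_{r_*}^\infty\frac{dr}{r^3}\ge\frac12 .
$$
Equations (25) and (27) now give $\beta\delta<2+2/(3\delta)$, that is,
$$
\delta<\frac{1+\sqrt{1+2\beta/3}}{\beta}.
$$
This is the bound on the radius in B.

For $\beta\ge7$ it implies $r_{\rm h}^2>1/2$. At $\rho_*$ we have $u^2=1-r_*^2$ and $Y\ge0$, so
$$\tau_*\le\frac{2(1-r_*^2)}{r_*^2}<2 .$$
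The point $\tau=2$ therefore lies beyond $\rho_*$, and the derivation of (24) applies unchanged. Every regular nodeless black hole then has $M\ge r_{\rm h}/9>1/(9\sqrt2)$, which completes the proof of B.

# V. Conclusions

## V.1 Summary

We have established the existence of nodeless scalarized black holes in the model (1) over an explicit range of sizes, with full backreaction and without any expansion in the amplitude or the couplings. Results A and B fix the lower end of this range:
$$
\inf r_{\rm h}^2=\frac{8\alpha}{\beta}\left[1+O(\beta^{-1/2})\right].
$$
The Wald entropy [10] is $\pi\left[F_{\rm h}r_{\rm h}^2+(1-F_{\rm h})\,8\alpha/\beta\right]$. Its infimum is therefore $8\pi\alpha/\beta$, to the same relative accuracy.

The two couplings thus set two separate scales. The onset of scalarization is fixed by $\sqrt\alpha$, and the smallest nodeless black holes by $\sqrt{\alpha/\beta}$. Increasing β widens the mass range by a factor of order $\sqrt\beta$, while the charge at fixed horizon radius is $O(1/\beta)$. This gives a quantitative form to the dependence on β found numerically in Refs. [3, 6].

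## V.2 Future perspectives

The coefficient 8 in the minimum size is sharp at large β, but our constants for the mass and charge are not optimized. We have not proved uniqueness at fixed $r_{\rm h}$, or excluded additional solutions above the threshold. Nor have we addressed stability: numerical work finds angular instabilities far along the branches [8], so the stable range is expected to be narrower than the range of existence.

It would also be interesting to study the limit $\beta\to\infty$ at fixed $\alpha/\beta$ and $F$. The term $K$ then formally drops out of (2), which becomes symmetric under $a\leftrightarrow F$. The resulting Lagrangian describes uniform black strings of five-dimensional Einstein-Gauss-Bonnet gravity, of the kind studied in Ref. [12], here with the negative coupling $-2\alpha/\beta$. This limit may determine the exact coefficient of the minimum mass.

# Appendix A. The second derivatives

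Let $R_1,R_2,R_3$ be the right-hand sides of Eqs. (3)–(5). Cramer's rule gives

$$
\begin{aligned}
\Delta\ddot r&=(DV+\mu r^2U)R_1+D(UR_2-DR_3),\\
\Delta A&=-\left[2V^2+\mu r^2(1+HP)\right]R_1+\left[2UV-D(1+HP)\right]R_2+2(DV+\mu r^2U)R_3,\\
\Delta E&=\left[2UV-D(1+HP)\right]R_1-2U^2R_2+2UDR_3 .
\end{aligned}
$$

The expressions in Section III follow by inserting the constraint (6) in each case.

- If $P=0$, then $K=0$, $m=2rvH$ and $\dot P=E$, with
$$(R_1,R_2,R_3)=\left(m,\;0,\;-\frac m{2r}\right).$$
- If $H=0$, then $n=rvP=(m+K)/2$ and $\dot H=A$, with
$$(R_1,R_2,R_3)=\left(-2K,\;m+2\mu(n+\beta K),\;-\frac{n+K}r\right).$$
- If $v=0$, then $HPD=1+K$, with
$$(R_1,R_2,R_3)=\left(1-K,\;1+\mu(r^2HP+2\beta K),\;-rHP-\frac Kr\right).$$
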